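# Branches of Non-Painlevé Transcendents and Boutroux Actions. A Density Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the analytic continuation of the solutions of $y''=P(z,y)$, with $P$ a polynomial. Under explicit conditions on the leading part of $P$, every solution is either algebraic or has a dense graph in $\mathbb C^3$, and the invariant measures are classified accordingly. The conditions hold for $y''=y^N+f(z)$ with any $N\ge2$ and any non-constant polynomial $f$, the only exception being Painlevé-I. In particular, for $N\geq 3$ all solutions of $y''=y^N+z$ are infinitely many-valued, and the branches of any one of them approximate all the others.

## 1 Introduction

This paper determines the global branching of the solutions of

$$y''=P(z,y),\qquad P=y^N+\sum_{j=0}^{N-2}a_j(z)y^j,\qquad N\ge 2, \tag{1}$$

for a large class of polynomials $a_j$, not all constant. A term in $y^{N-1}$ can always be removed by adding a polynomial to $y$. The model case is

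$$y''=y^N+z. \tag{2}$$

For $N=2$, equation (2) is the first Painlevé equation (P-I) up to scaling, and its solutions are meromorphic. For even $N\ge4$, Shimomura [Sh07] proved that every singularity reached along a path of finite length is an algebraic branch point. He found an analogous family generalizing Painlevé-II [Sh08]. Filipuk and Halburd [FH09] extended this *quasi-Painlevé property* to all equations (1) satisfying the resonance conditions.

These theorems are local, and much less is known about the whole Riemann surface of a solution. Shimomura obtained solutions with arbitrarily many branches by comparison with a hyperelliptic integral. Halburd and Kecker [HK14] took up the problem of finding the finitely branched solutions, and solved it for two-valued solutions of a class of quintic equations. To our knowledge, it has remained open whether every solution of (2) with $N\ge3$ has infinitely many branches.

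Kruskal's poly-Painlevé test [KC92] associates non-integrability with *dense* branching. Density theorems are known for generic first order equations (Khudai-Verenov, Ilyashenko, Shcherbakov, Nakai; see [IY08]) and for open sets of foliations of projective spaces [LR03]. They rely on contracting holonomy. This is not available for (1), whose holonomy preserves area.

Our first main result is the Classification Theorem (Theorem 4). It applies to the *admissible* equations of Definition 1 and says that

> *every solution is either algebraic, or the Cauchy data $(y(z_0),y'(z_0))$ of its branches are dense in $\mathbb C^2$ for every $z_0\in\mathbb C$.*

No genericity is required of the solution, so truncated solutions are covered too. The resonance conditions play no role. The equation $y''=y^N+f(z)$, with $f$ non-constant, is admissible unless it is P-I. For $N\geq3$ equation (2) has no algebraic solutions, so all its solutions are dense.

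Our second main result is Theorem 5. Away from the algebraic solutions, Lebesgue measure on Cauchy data is, up to a factor, the only locally finite measure invariant under analytic continuation.

The proof takes place at infinity, where (1) is a slowly varying anharmonic oscillator. For P-I, the poles are governed there by simultaneous conditions on the two action integrals of a cubic curve, and the scaling group provides the small parameter. This goes back to Boutroux [Bo13]; see [Ma10] for a derivation as a pair of Bohr–Sommerfeld rules. We regard the action integrals as Hamiltonians, whose flows approximate analytic continuation. For P-I the flows commute, by Legendre's relation, in accordance with the lattice pattern of the poles. For an admissible equation they generate an infinite dimensional transitive Lie algebra. Iterated commutators then turn this approximate transitivity into exact density.

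Section 2 introduces the actions, and Section 3 studies the Lie algebra they generate. Section 4 describes closed invariant sets near infinity. The main theorems are proved in Section 5. Appendix A contains the commutator argument, and Appendix B an estimate needed only for $N=2$.

## 2 Leaves and Anharmonic Oscillators

Put $n=N+1$, $U=\int_0^yP\,dy$ and $E=p^2/2-U$. The vector field $\partial_z+p\,\partial_y+P\,\partial_p$ defines a non-singular foliation of $\mathbb C^3$. A *leaf* is the set of points $(z,y,y')$ attained by all the branches of one solution.

A set is *invariant* if it is a union of leaves. The closure and the boundary of an invariant set are invariant. The vector field lies in the kernel of the closed form $dy\wedge dp-dz\wedge dE$, so holonomy preserves this form.

### 2.1 Admissible Equations

Give $y$ weight $1$ and give $z$ the weight

$$w=\min\{(N-j)/\deg a_j\ :\ a_j \text{ non-constant}\},\qquad 0<w\le N.$$

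Every monomial of $P$ has weight at most $N$. Let $P_0$ be the part of weight $N$, and let $U_0=\int_0^yP_0\,dy$. To $x=(z,E)\in\mathbb C^2$ we associate the affine curve

$$C_x:\quad p^2=2\big(E+U_0(z,y)\big).$$

Let $\Omega$ be the set of $x$ for which $C_x$ is smooth. It contains $(0,1)$ and is the complement of an algebraic curve, so it is connected.

**Definition 1.** Equation (1) is *admissible* if

- (A1) the roots of $P_0(1,y)$ are simple;
- (A2) either $N=2$, or there is no $x\neq0$ for which $p\,dy$ has an algebraic primitive on $C_x$;
- (A3) the monomial $zy^{N-2}$ does not occur in $P_0$.

Condition (A3) excludes the first two Painlevé equations. Condition (A2) is checked with the following

**Lemma 1.** *Assume (A1). Let $x\ne0$, and let $s$ be the number of double roots of $E+U_0(z,\cdot)$. If $p\,dy$ has an algebraic primitive on $C_x$, then $3s\ge N$. If in addition $N=3$ and $s=1$, then $U_0(z,\cdot)$ is even.*

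*Proof.* All roots have multiplicity at most two. Write $2(E+U_0)=S^2D$, with $D$ square-free and $\deg S=s$. If $D$ is constant, then $s=n/2$ and we are done.

Otherwise, taking the trace and then the odd part, we may assume that the primitive is $R\sqrt D$ with $R$ rational. It has no finite poles, so $R$ is a polynomial. The identity $2R'D+RD'=2SD$ shows that $D$ divides $R$. Comparing growth at infinity gives $n/2+1\ge\frac32(n-2s)$, that is, $3s\ge N$.

If $N=3$ and $s=1$, then $R$ is proportional to $D$, and $S$ to $D'$. The double root is thus the midpoint of the other two. The four roots sum to zero, so the polynomial is even. ∎

**Corollary 1.** *The following equations are admissible.*

1. *$y''=y^N+f(z)$, with $f$ non-constant and $(N,\deg f)\neq(2,1)$.*
2. *Shimomura's equations of Painlevé-II type, $y''=y^{2k+1}+zy+\beta$ with $k\ge3$.*
3. *Equations (1) in a non-empty Zariski open set of the polynomials $P$ of total degree $N$.*

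*Proof.* By Lemma 1, conditions (A1) and (A2) hold whenever $U_0(1,\cdot)$ has $N$ distinct critical values. This covers case 1. It also covers case 3, where generically $w=1$. In case 2 the critical points are simple and $s\le2$, so $3s<N$. Condition (A3) is immediate in all cases. ∎

From now on, equation (1) is admissible.

### 2.2 Rescaling and Actions

For $\lambda>0$ let $S_\lambda(z,y,p)=(\lambda^wz,\lambda y,\lambda^{n/2}p)$. The pull-back of the foliation by $S_\lambda$ is tangent to

$$V_\lambda=\varepsilon\,\partial_z+p\,\partial_y+P_\lambda\,\partial_p,\qquad \varepsilon=\lambda^{1-w-n/2},\qquad P_\lambda=\lambda^{-N}P(\lambda^wz,\lambda y).$$

As $\lambda\to\infty$, we have $\varepsilon\to0$ and $V_\lambda\to V_0=p\,\partial_y+P_0\,\partial_p$ locally uniformly. In the rescaled variables we write $U_\lambda=\int_0^yP_\lambda\,dy$ and $E=p^2/2-U_\lambda$. Where $p\ne0$, the leaves satisfy

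$$\frac{dz}{dy}=\varepsilon\,\frac{\partial p}{\partial E},\qquad \frac{dE}{dy}=-\varepsilon\,\frac{\partial p}{\partial z},\qquad p=\sqrt{2(E+U_\lambda(z,y))}. \tag{3}$$

For a holomorphic function $F(z,E)$ put $X_F=F_E\partial_z-F_z\partial_E$ and $\{F,G\}=X_FG$. *All flows of such fields are taken in real time.*

**Definition 2.** The *action* of a loop $\gamma$ in $C_{x_0}\setminus\{p=0\}$ is the function $I_\gamma(x)=\oint_\gamma p\,dy$, holomorphic near $x_0$. On a ball in $\Omega$, we denote by $L$ the *real* Lie algebra generated by the actions under $\{\cdot,\cdot\}$, and by $L_{\mathbb C}$ its complex span.

With the Euler field $Z=wz\,\partial_z+nE\,\partial_E$, homogeneity gives

$$ZI_\gamma=(1+n/2)\,I_\gamma. \tag{4}$$

Fix $x_0\neq0$ and a point $(y_0,p_0)\in C_{x_0}$ with $p_0\ne0$. For large $\lambda$, a small ball $B\ni x_0$ parametrizes a transversal to $V_\lambda$, namely $y=y_0$ with $p$ near $p_0$. Let $\mathcal G_\lambda$ be the holonomy pseudogroup of this transversal. Its elements preserve $dz\wedge dE$.

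**Definition 3.** A map $f$ from an open subset of $B$ to $B$ is a *limit map* if, on every relatively compact open subset of its domain, its uniform distance from $\mathcal G_\lambda$ tends to zero as $\lambda\to\infty$.

**Lemma 2.** *Let $\gamma$ be a loop in $C_{x_0}\setminus\{p=0\}$ based at $(y_0,p_0)$. If $B$ is small enough, the local flow of $X_{I_\gamma}$ consists of limit maps. If $x_0\in\Omega$, then $B$ can be chosen so that this holds for all $X_F$ with $F\in L$.*

*Proof.* Integrating (3) along $\gamma$ gives $T_\lambda\in\mathcal G_\lambda$ with $T_\lambda=\mathrm{id}+\varepsilon X_{I_\gamma}+o(\varepsilon)$, uniformly on compact subsets of $B$. By the convergence of Euler's method, $T_\lambda^{\lfloor t/\varepsilon\rfloor}\to\exp(tX_{I_\gamma})$. For negative times we use the reversed loop.

If $x_0\in\Omega$, finitely many such loops generate the homology of $C_{x_0}$. Limit maps are closed under composition and locally uniform limits. The Trotter formulas for the flow of a sum and of a bracket complete the proof. ∎

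## 3 The Lie Algebra of the Actions

The main result of this section is Theorem 1, which says that the actions move every point of $\Omega$ in every real direction. Analytic continuation along a path in $\Omega$ carries actions to actions, so it identifies the algebras $L$ of different balls.

### 3.1 Jets

We first work in the region where $|z|<1$, $\operatorname{Re}E>0$ and $|E|$ is large. Put

$$\alpha=\tfrac12+\tfrac1n\in(\tfrac12,1),\qquad \tau=zE^{-w/n}.$$

A function has *type* $(l,d)$ if it equals $z^lE^d\varphi(\tau)$, with $\varphi$ holomorphic at $0$ and $\varphi(0)\ne0$. Direct computation gives the rule

$$\{\text{type }(k,\mu),\ \text{type }(l,d)\}=\text{type }(k+l-1,\ \mu+d-1)\qquad\text{if }\mu l\ne kd. \tag{5}$$

**Lemma 3.** *For every integer $l\ge0$, the algebra $L_{\mathbb C}$ contains functions of type $(l,d)$ for infinitely many $d$.*

*Proof.* The substitution $y=E^{1/n}u$ gives

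$$I_\gamma=E^\alpha\varphi_\gamma(\tau),\qquad \varphi_\gamma(\tau)=\oint_\gamma\sqrt{2(1+U_0(\tau,u))}\,du.$$

The complex span $\mathcal V$ of the $\varphi_\gamma$ has a basis with distinct orders of vanishing at $\tau=0$. The order $0$ occurs, by Lemma 1 applied to $C_{(0,1)}$.

We claim that some order $k\ge2$ occurs. Set $z=1$ and identify $\mathcal V$ with a space of functions of $E$. By (A1) and the Picard–Lefschetz formula, the monodromy around each singular value of $E$ is unipotent. Hence the monodromy around $E=\infty$ has determinant $1$ on $\mathcal V$. Its eigenvalues are $e^{2\pi i(\alpha-kw/n)}$, where $k$ runs over the orders.

The set of orders cannot be $\{0\}$, since $\alpha\notin\mathbb Z$. If it is $\{0,1\}$, then $(2-w)/n\in\mathbb Z$, so $w=2$. Moreover $P_0$ must contain a term linear in $z$, and for $w=2$ this term is $zy^{N-2}$. This contradicts (A3) and proves the claim.

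Every positive power of $z$ occurring in $P_0$ has weight at least $2$, because $P$ has no term in $y^{N-1}$. Since $k$ is a sum of the corresponding exponents, $kw\ge2$.

Thus $L_{\mathbb C}$ contains a function $A$ of type $(0,\alpha)$ and one of type $(k,\alpha-kw/n)$. Repeated brackets with $A$ produce types $(2,\mu)$ and $(1,\nu)$, where

$$\mu\le\alpha-\tfrac2n=1-\alpha,\qquad \nu=\mu+\alpha-1\le0.$$

Let $d_j=\mu+j(\nu-1)$. The number $2\nu-d_j=\alpha+(j-1)(1-\nu)$ is negative for $j=0$ and positive for $j\geq1$. By (5), all the types $(2,d_j)$ occur.

Brackets with $A$ now settle $l=1$ and $l=0$. A bracket with type $(2,\mu)$ raises $l$ by one, except for a single value of $d$. This settles $l>2$ by induction. ∎

**Lemma 4.** *Let $B\subset\Omega$ be a ball, let $L'\subset L_{\mathbb C}$ be a complex subspace of finite codimension, and let $r\ge0$. Outside a proper analytic subset of $B$, the $r$-jets of the elements of $L'$ take all possible values.*

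*Proof.* By analytic continuation, it suffices to find a non-zero maximal minor of the matrix of jets in the region considered above.

There $L_{\mathbb C}$ lies in the ring $\mathcal R$ of finite sums of functions $E^\mu\varphi(\tau)$, with $\mu$ real and $\varphi$ holomorphic at $0$. Order the monomials $z^lE^d$ first by $d$ and then by $l$. Every non-zero element of $\mathcal R$ has a largest monomial, and $\mathcal R$ is an integral domain.

If all maximal minors vanish, linear algebra over the fraction field gives a non-zero operator

$$\mathcal D=\sum_{a+b\le r}c_{ab}\,(z\partial_z)^a(E\partial_E)^b,\qquad c_{ab}\in\mathcal R,$$

that annihilates $L'$. Hence $\mathcal D(L_{\mathbb C})$ is finite dimensional.

Let $\mathfrak m$ be the largest monomial appearing in the $c_{ab}$. There is a polynomial $q\ne0$ such that, for $F$ of type $(l,d)$ with leading coefficient $1$,

$$\mathcal DF=q(l,d)\,\mathfrak m\,z^lE^d+\text{smaller monomials}.$$

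Choose $l$ with $q(l,\cdot)\not\equiv0$. By Lemma 3, the elements of $\mathcal D(L_{\mathbb C})$ have infinitely many different largest monomials. This is a contradiction. ∎

### 3.2 Transitivity

Let $\mathfrak g=\mathfrak{sl}_2(\mathbb C)\ltimes\mathbb C^2$ be the algebra of divergence-free affine vector fields on $\mathbb C^2$. It has real dimension $10$.

**Theorem 1.**

1. *There is $x_*\in\Omega$ at which the $1$-jets of the fields $X_F$, $F\in L$, fill $\mathfrak g$.*
2. *At every $x_0\in\Omega$, the vectors $X_F(x_0)$, $F\in L$, fill $\mathbb C^2$.*

*Proof.* (1) Let $J_xF\in\mathbb C^5$ be the vector of first and second derivatives of $F$ at $x$. Extend the maps $F\mapsto J_xF$ and $F\mapsto\overline{J_xF}$ from $L$ to $L\otimes_{\mathbb R}\mathbb C$ by complex linearity. Call the extensions $j_x$ and $\bar\jmath_x$.

By Lemma 4 there is $x'$ with $\bar\jmath_{x'}$ surjective. Its kernel has finite codimension, so by Lemma 4 again some $j_x$ maps this kernel onto $\mathbb C^5$. Hence $(j_x,\bar\jmath_{x'})$ is onto $\mathbb C^{10}$, and ten elements of $L$ give a determinant $\Delta(x,x')\not\equiv0$.

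This determinant is holomorphic in $x$ and antiholomorphic in $x'$. It therefore cannot vanish on the whole diagonal. Any $x_*$ with $\Delta(x_*,x_*)\ne0$ has the required property.

(2) We use Nagano's theorem [Na66]: given a Lie algebra of real analytic vector fields, every point lies on a real analytic submanifold whose tangent space at each point is the set of values of the fields. Let $O$ be a small connected piece of this manifold through $x_0$. We must show that $\dim_{\mathbb R}O=4$.

The $z$-components of the fields $X_{I_\gamma}$ are the periods $\omega_\gamma$ of $\omega=dy/p$. This is a non-zero holomorphic differential on the compactified curve, so its periods span $\mathbb C$ over $\mathbb R$. Thus $z:O\to\mathbb C$ is a submersion. Three cases have to be excluded.

*$O$ has dimension three.* Write $O=\{\varrho(x,\bar x)=0\}$, with $\varrho$ real and $d\varrho\ne0$. Complexifying the tangency condition gives, for $F\in L$,

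$$X_F(x)\cdot\partial_x\varrho(x,\xi)+\overline{X_F(\bar\xi)}\cdot\partial_\xi\varrho(x,\xi)=0\qquad\text{whenever }\varrho(x,\xi)=0.$$

Fix $\xi$ near $\bar x_0$. If $X_F(\bar\xi)=0$, then $X_F$ is tangent to the smooth complex curve $Q_\xi=\{\varrho(\cdot,\xi)=0\}$, so $F$ is constant on $Q_\xi$. Such $F$ form a real subspace of codimension at most $4$ in $L$. Therefore the restrictions of $L_{\mathbb C}$ to $Q_\xi$ span a space of dimension at most $5$.

The curves $Q_\xi$ cover a neighbourhood of $x_0$. By Lemma 4, one of them contains a point where the $5$-jets of $L_{\mathbb C}$ are arbitrary. The restrictions to that curve span at least $6$ dimensions, a contradiction.

*$O$ is a complex curve.* Then all actions are constant on $O$, so all the brackets $\{I_\gamma,I_{\gamma'}\}$ vanish on $O$. The common zero set of these brackets is a proper analytic subset, because $L$ is infinite dimensional. It is invariant under $Z$ by homogeneity. Hence $Z$ is tangent to $O$, and (4) gives $I_\gamma=0$ on $O$ for all $\gamma$. So $p\,dy$ has an algebraic primitive on a smooth curve $C_x$, contrary to Lemma 1.

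*$O$ is a non-complex surface.* Write $O$ as a graph $E=h(z)$, and shrink it so that $h_{\bar z}\neq0$. Let $\vartheta=h_{\bar z}\,dz\wedge d\bar z$ be the restriction of $dz\wedge dE$ to $O$. Both $\vartheta$ and $\bar\vartheta$ are invariant under the fields $X_F$, which span $TO$. Their ratio is thus constant, and $e^{-i\theta}\vartheta$ is real for some constant $\theta$. Since $dF=\iota_{X_F}(dz\wedge dE)$, we find that

$$e^{-i\theta}\,dF|_O\quad\text{and}\quad e^{-i\theta}\{F,G\}|_O\quad\text{are real for all }F,G\in L. \tag{6}$$

Let $\chi=\partial_zU_0\,dy/p$, so that $\partial_zI_\gamma=\oint_\gamma\chi$. The action of a loop around a point at infinity depends on $z$ only, and by (6) it is constant. So $\chi$ has no residues.

Let $a(z)$ be the coefficient of $y^{N-2}$ in $P_0$, and let $\gamma_i,\gamma_i'$ be a symplectic basis of cycles of the compactified curve. The reciprocity law for differentials of the first and second kind gives

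$$\sum_i\{I_{\gamma_i},I_{\gamma_i'}\}=2\pi i\sum_{y=\infty}\operatorname{Res}\Big(\chi\int\omega\Big)=c_n\,a'(z),\qquad c_n\ne0. \tag{7}$$

The last equality follows from $\partial_zU_0=a'y^{n-2}/(n-2)+O(y^{n-3})$, $\int_\infty\omega\sim y/((1-n/2)p)$ and $p^2\sim2y^n/n$.

By (6), the polynomial $e^{-i\theta}c_na'$ is real on an open subset of $\mathbb C$, so it is constant. As $a$ is a monomial, (A3) forces $a'=0$. Therefore $\sum dI_{\gamma_i}\wedge dI_{\gamma_i'}=0$.

On the other hand, the coefficient of $d\bar z$ in $dI_\gamma|_O$ is $h_{\bar z}\omega_\gamma$. By (6), the coefficient of $dz$ is $e^{2i\theta}\overline{h_{\bar z}\omega_\gamma}$. Hence

$$\sum_i dI_{\gamma_i}\wedge dI_{\gamma_i'}\big|_O=e^{2i\theta}|h_{\bar z}|^2\sum_i\big(\bar\omega_{\gamma_i}\omega_{\gamma_i'}-\omega_{\gamma_i}\bar\omega_{\gamma_i'}\big)\,dz\wedge d\bar z.$$

This is non-zero by Riemann's bilinear inequality, a contradiction. ∎

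**Remark.** For P-I the right-hand side of (7) is a non-zero constant, and invariant surfaces do exist. One of them is Boutroux's surface, on which both actions are purely imaginary.

## 4 Invariant Sets at Infinity

Let $K\subset\mathbb C^3$ be closed and invariant. We attach to $K$ an analogue of the limit set of a P-I transcendent [DJ11].

**Definition 4.** Let $K_\infty$ be the set of limits of sequences $S_{\lambda_k}^{-1}q_k$, with $q_k\in K$ and $\lambda_k\to\infty$. Let $\Lambda(K)$ be the set of $x=(z,E)\ne0$ such that $\{z\}\times C_x\subset K_\infty$.

The set $K_\infty$ is closed and invariant under the local complex flow of $V_0$. For $x\ne0$ the curve $C_x$ is irreducible. Indeed, otherwise $E+U_0$ would be a square, which is excluded by (A2) if $N\geq3$ and by the degree if $N=2$. So the smooth part of $C_x$ is a single orbit of $V_0$.

It follows that $x\in\Lambda(K)$ as soon as $K_\infty$ contains one smooth point of $\{z\}\times C_x$. Moreover $\Lambda(K)$ is closed in $\mathbb C^2\setminus\{0\}$ and invariant under limit maps.

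**Theorem 2.** *If $\Lambda(K)\ne\emptyset$, then $\Lambda(K)\supset\Omega$.*

*Proof.* By Lemma 2 and Theorem 1(2), the set $\Lambda(K)\cap\Omega$ is open. It is also closed in the connected set $\Omega$. It remains to show that it is non-empty. For $N=2$ this is done in Appendix B.

Let $N\geq3$ and $x_0\in\Lambda(K)\setminus\Omega$. Then $z_0\ne0$. Near $x_0$, the complement of $\Omega$ is a smooth curve $E=cz^{n/w}$, tangent to $Z$. By (A2), some loop in $C_{x_0}\setminus\{p=0\}$ has $I_\gamma(x_0)\ne0$.

By (4) we have $ZI_\gamma(x_0)\ne0$, whereas $X_{I_\gamma}I_\gamma=0$. So $X_{I_\gamma}(x_0)$ is non-zero and transverse to that curve. By Lemma 2, its flow carries $x_0$ into $\Lambda(K)\cap\Omega$. ∎

**Theorem 3.** *If $\Lambda(K)=\emptyset$, then $K$ is a union of leaves of algebraic solutions, with at most $N$ branches in total.*

*Proof.* The hypothesis means that

$$K_\infty\subset\{p=0,\ P_0=0\}\cup\{z=0,\ p^2=2y^n/n\}.$$

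Put $\|q\|=\max(|z|^{1/w},|y|,|p|^{2/n})$ and fix a small $\eta>0$. For $R$ large enough, every $q\in K$ with $\|q\|\ge R$ satisfies one of two mutually exclusive open conditions:

- (a) $|y-cz^{1/w}|<\eta|z|^{1/w}$ for a root $c$ of $P_0(1,\cdot)$, and $|p|<\eta|z|^{n/2w}$;
- (b) $|z|<\eta|y|^w$ and $|np^2/(2y^n)-1|<\eta$.

*Step 1: $z$ is bounded on the points of kind (b).* At such a point $\|q\|=|y|$. Take $y$ as independent variable. The leaf continues along every path in $|y|\ge R$ and remains of kind (b), since (b) bounds $z$, $p$ and $1/p$. Along the path,

$$\frac{dz}{dy}=\pm\sqrt{n/2}\;y^{-n/2}\big(1+O(\eta)\big). \tag{8}$$

Moving radially to $|y|=R$ gives $|z|\le\eta R^w+CR^{1-n/2}$. Hence there is $R_1>R^w$ such that all points of $K$ with $|z|>R_1$ are of kind (a).

*Step 2: $K$ has at most $N$ points over each $z$ with $|z|>R_1$.* By (a), the solution through such a point continues along all paths in $|z|>R_1$. It is thus holomorphic in $s=\log z$ on a half-plane, and satisfies $|ye^{-s/w}-c|<\eta$ there with one fixed root $c$.

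Let $y_1,y_2$ be two such functions with the same $c$. Then $(y_1-y_2)''=Q\cdot(y_1-y_2)$, where $|Q|\ge C^{-1}|z|^{(N-1)/w}$ by (A1). The function $g=(y_1-y_2)e^{-s/w}$ is bounded. Let $M(r)=\sup_{\operatorname{Re}s\ge r}|g|$. Since $z^2\partial_z^2=\partial_s^2-\partial_s$, Cauchy's estimates give

$$M(r)\le Ce^{-2r}M(r-1)\qquad\text{for large } r.$$

If $g\not\equiv0$, then $\log M$ is convex, by the Phragmén–Lindelöf principle and the three lines theorem. So $M(r)/M(r-1)$ is positive and non-decreasing, which contradicts the estimate. Hence $y_1=y_2$.

*Step 3: every leaf of $K$ meets $\{|z|>R_1\}$.* The leaves that do not form a closed invariant set $K'$. Suppose it is non-empty, and let $m=\sup_{K'}|z|$. The supremum is not attained, because $z$ is a local coordinate on leaves. So there are points of $K'$ of kind (b) with $|z|\to m$ and $y\to\infty$.

From such a point, move $y$ radially to $|y|=R$, and then along this circle through an angle in $[0,4\pi]$, ending at $y_1$. By (8), $z$ changes by

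$$\kappa_n\,y_1^{1-n/2}+O(\eta R^{1-n/2})+o(1),$$

where $|\kappa_n|>0$ depends only on $n$. The angle can be chosen to give the first term any argument. For small $\eta$ this produces points of $K'$ with $|z|>m$, a contradiction.

*Step 4: $K$ is algebraic.* By Steps 2 and 3 and transport along leaves, $K$ coincides near each of its points with a single disc of a leaf. So $K$ is a closed analytic curve in $\mathbb C^3$.

Choose positive integers $k,l$ with $k=wl$, and a number $\beta$ different from $c^k$ for every root $c$ of $P_0(1,\cdot)$. The quasi-homogeneous polynomial $H=y^k-\beta z^l$ has no zeros on $K_\infty\setminus\{0\}$. Hence $|H(q)|\ge C^{-1}\|q\|^k$ on $K$ outside a compact set.

Thus $H:K\to\mathbb C$ is a finite branched covering. The elementary symmetric functions of $z$, and of $y$, over its fibres are entire functions of polynomial growth. Therefore $z$ and $y$ are algebraic over $\mathbb C(H)$, and every leaf of $K$ is algebraic. Step 2 bounds the number of branches. ∎

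## 5 Density of the Branches

Theorem 2 says that a large invariant set comes close to every point after rescaling. To obtain density, we need control at all small scales for one fixed $\lambda$. Put $\sigma=1/100$, and let $\mathbb B_r\subset\mathbb C^2$ be the ball of radius $r$ about the origin.

**Definition 5.** Let $\mathcal G$ be a pseudogroup of local biholomorphisms of $\mathbb C^2$ with Jacobian $1$. We call it *$\delta$-rich* if every map

$$\xi\mapsto M\xi+v,\qquad M\in SL_2(\mathbb C),\quad \|M-1\|\le\sigma,\quad |v|\le\sigma, \tag{9}$$

is uniformly within $\delta$ on $\mathbb B_1$ of an element of $\mathcal G$. We call it *$\delta$-rich on $B(x,r)$* if its conjugate by $\xi\mapsto x+r\xi$ is $\delta$-rich.

**Lemma 5.** *There are absolute constants $\delta_0,\theta_0>0$ with the following property. Let $\mathcal G$ be $\delta_0$-rich on $B(x_*,r)$, and let $B_*=B(x_*,\theta_0r)$. Then every orbit that meets $B_*$ is dense in $B_*$, and every invariant Radon measure restricts on $B_*$ to a multiple of Lebesgue measure.*

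*Proof.* See Appendix A. ∎

**Lemma 6.** *Let $x_*$ be as in Theorem 1. There is $r>0$ such that $\mathcal G_\lambda$ is $\delta_0$-rich on $B(x_*,r)$ for all large $\lambda$.*

*Proof.* Fix a map (9). Choose $F,G\in L$ such that $X_F(x_*)=v$, while $X_G$ vanishes at $x_*$ and has linear part $\log M$. In the coordinate $\xi=(x-x_*)/r$, the fields $rX_F$ and $X_G$ converge locally uniformly to $v$ and $(\log M)\xi$ as $r\to0$. Hence $\exp(rX_F)\circ\exp(X_G)$ converges to the map (9).

These compositions are limit maps, by Lemma 2. Apply this to a finite $\delta_0/3$-net of the maps (9), choosing first $r$ small and then $\lambda$ large. ∎

**Theorem 4 (Classification Theorem).** *Let (1) be admissible. Its algebraic solutions have at most $N$ branches in total. Every closed invariant set other than $\mathbb C^3$ is a union of leaves of algebraic solutions. In particular, the leaf of every non-algebraic solution is dense in $\mathbb C^3$.*

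*Proof.* Let $K$ be closed and invariant with $\Lambda(K)\ne\emptyset$. By Theorem 2, $x_*\in\Lambda(K)$. So for some arbitrarily large $\lambda$, the set $S_\lambda^{-1}K$ meets the transversal ball $B_*$. By Lemmas 5 and 6, it then contains $B_*$. Hence $K$ has interior points.

Together with Theorem 3, this shows that *a closed invariant set with empty interior consists of algebraic leaves, with at most $N$ branches in total.*

The leaf of an algebraic solution is closed. Indeed, its Zariski closure is an irreducible curve invariant under a non-vanishing vector field, so that curve is smooth and is a single leaf. Applying the italicized statement to finite unions of such leaves proves the first claim. Let $\mathcal A$ be the union of all algebraic leaves. It is an algebraic curve, possibly empty.

Now let $K$ be any closed invariant set. Its boundary is closed, invariant and has empty interior, so $\partial K\subset\mathcal A$. Since $\mathbb C^3\setminus\mathcal A$ is connected and dense, either $K\subset\mathcal A$ or $K=\mathbb C^3$. ∎

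An *invariant measure* of (1) is a family of Radon measures on the planes of Cauchy data $\{z\}\times\mathbb C^2$ that is preserved by analytic continuation. It induces a holonomy invariant measure on every transversal. Lebesgue measure is invariant, and so is the counting measure of an algebraic leaf.

**Theorem 5.** *Every invariant measure of an admissible equation is a non-negative linear combination of Lebesgue measure and the counting measures of the algebraic leaves. In particular, every measurable invariant set has zero or full Lebesgue measure.*

*Proof.* Fix a large $\lambda$. By Lemmas 5 and 6, the measure induced on $B_*$ is a multiple of Lebesgue measure. By Theorem 4, every leaf outside $\mathcal A$ meets this transversal. So the measure is one fixed multiple of Lebesgue measure outside $\mathcal A$.

On each of the finitely many algebraic leaves, the measure has atoms of constant mass. The last statement follows by applying the first to the restriction of Lebesgue measure to the invariant set. ∎

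**Corollary 2.** *Let $y$ be a non-algebraic solution of an admissible equation, for instance one of those in Corollary 1. For every $z_0$, the Cauchy data at $z_0$ of the branches of $y$ are dense in $\mathbb C^2$. In particular, $y$ is infinitely many-valued. Its singularities project to a dense subset of the $z$-plane.*

*Proof.* The plane $z=z_0$ is transverse to the foliation, so a dense leaf meets it in a dense set.

Now fix a disc $\Delta$ and a large $R$. The leaf contains a point with $z$ near the centre of $\Delta$, $|y|>R$ and $|np^2/(2y^n)-1|<1/2$. Let $y$ go radially to infinity. While $z\in\Delta$, we have $d(p^2/2)/dy=y^N+O(y^{N-2})$, so $|dz/dy|\le C|y|^{-n/2}$. For large $R$, the variable $z$ therefore converges to a point of $\Delta$, which is a singularity. ∎

**Corollary 3.** *For $N\ge3$, every solution of $y''=y^N+z$ has a dense leaf, and Lebesgue measure is the only invariant measure up to a factor.*

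*Proof.* We must exclude algebraic solutions. With $\zeta=-z$ the equation reads $y^N=\zeta+y''$. By condition (a) in the proof of Theorem 3, an algebraic solution would have a convergent Puiseux expansion at infinity with leading term $\zeta^{1/N}$, for some determination of the root.

The leading term determines the formal solution. It is $y=\zeta^{1/N}\big(1-\sum_{j\ge1}b_jt^j\big)$ with $t=\zeta^{1/N-3}$, where

$$\sum_{j\ge1} b_jt^j=1-(1-G)^{1/N},\qquad G=t\Big(\frac{N-1}{N^2}+\sum_{j\ge1}\mu_j(\mu_j-1)b_jt^j\Big),$$

and $\mu_j=\frac1N+j(\frac1N-3)<0$. The Taylor coefficients of $1-(1-G)^{1/N}$ in positive powers of $G$ are positive. By induction, $b_j>0$ and $b_{j+1}\ge\mu_j(\mu_j-1)b_j/N$. So the series diverges. ∎

Shimomura's equations $y''=\frac{2(2k+1)}{(2k-1)^2}y^{2k}+z$ reduce to (2) by constant rescalings of $y$ and $z$. For $k\ge2$, Corollary 3 applies to all of them.

## 6 Concluding Remarks

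We have classified the closed invariant sets and the invariant measures of every admissible equation (1). Among the equations $y''=y^N+f(z)$ with $f$ non-constant, there is no intermediate behaviour. For P-I all solutions are single-valued, and otherwise all transcendental solutions are densely branched.

Some hypothesis is needed beyond excluding the Painlevé equations. If $P=R_z+RR_y$ for a polynomial $R$, the surface $p=R(z,y)$ is closed and invariant. We have not treated the non-admissible equations. It is natural to ask whether, apart from equations reducible to Painlevé or autonomous ones, the closure of a leaf is always algebraic.

## A Appendix

Here we prove Lemma 5. Commutators of holomorphic maps close to the identity were studied by Ghys [Gh93] and by Loray and Rebelo [LR03]. Correcting an error by commutators of square-root size is the device of the Solovay–Kitaev algorithm [DN06]. We combine it with a rescaling, which removes the non-linear part of the error. Throughout, $C$ denotes absolute constants.

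**Lemma 7.** *There are $\kappa\in(0,1/10)$ and $\delta_0>0$ with the following property. If $\delta\le\delta_0$ and $\mathcal G$ is $\delta$-rich on $B(x,r)$, then $\mathcal G$ is $\delta/2$-rich on $B(x',\kappa r)$ for every $x'\in B(x,r/4)$.*

*Proof.* Normalize so that $B(x,r)=\mathbb B_1$. We must approximate

$$A(\xi)=x'+M(\xi-x')+\kappa v$$

within $\kappa\delta/2$ on $B(x',\kappa)$, for $M$ and $v$ as in (9). The map $A$ itself has the form (9), because $|A(0)|\le\sigma/4+\kappa\sigma$. So some $g\in\mathcal G$ satisfies $|g-A|\le\delta$ on $\mathbb B_1$.

Let $A_1$ be the affine Taylor polynomial of $g$ at $x'$. It has Jacobian $1$. By Cauchy's estimates, $|g-A_1|\le C\kappa^2\delta$ on $B(x',\kappa)$, and $R=A\circ A_1^{-1}$ is within $C\delta$ of the identity on $\mathbb B_1$.

Since $[\mathfrak g,\mathfrak g]=\mathfrak g$, the algebra $\mathfrak g$ has a real basis consisting of ten brackets. Expanding $\log R$ in this basis, we find affine maps $\Phi_i,\Psi_i$ of Jacobian $1$, within $C\sqrt\delta$ of the identity, such that

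$$R=[\Phi_1,\Psi_1]\circ\dots\circ[\Phi_{10},\Psi_{10}]+O(\delta^{3/2})\qquad\text{on }\mathbb B_1.$$

Choose $\phi_i,\psi_i\in\mathcal G$ within $\delta$ of $\Phi_i,\Psi_i$ on $\mathbb B_1$.

Suppose $\phi=\mathrm{id}+u_1$ and $\psi=\mathrm{id}+u_2$ are holomorphic on $\mathbb B_1$, with $|u_1|,|u_2|\le s$ small. Taylor's formula and Cauchy's estimates give

$$[\phi,\psi]=\mathrm{id}+Du_1\cdot u_2-Du_2\cdot u_1+O(s^3)\qquad\text{on }\mathbb B_{3/4}.$$

Taking $s=C\sqrt\delta$, we obtain $[\phi_i,\psi_i]=[\Phi_i,\Psi_i]+O(\delta^{3/2})$. So the composition $h\in\mathcal G$ of the ten commutators $[\phi_i,\psi_i]$ satisfies $|h-R|\le C\delta^{3/2}$ on $\mathbb B_{1/2}$.

Since $g(B(x',\kappa))\subset\mathbb B_{1/2}$, it follows that

$$|h\circ g-A|\le C(\kappa^2\delta+\delta^{3/2})\qquad\text{on }B(x',\kappa).$$

Choose first $\kappa$ with $C\kappa\le1/4$, and then $\delta_0$ with $C\sqrt{\delta_0}\le\kappa/4$. ∎

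*Proof of Lemma 5.* We may assume $\delta_0\le\kappa\sigma$. Put $\theta_0=\kappa\sigma/2$, $r_k=\kappa^kr$ and $\delta_k=2^{-k}\delta_0$. Let $x,x'\in B_*$. By Lemma 7, $\mathcal G$ is $\delta_k$-rich on $B(x',r_k)$ for all $k\ge1$.

Set $x_1=x$, and suppose inductively that $|x_k-x'|\le\sigma r_k$. Choose $f_k\in\mathcal G$ within $\delta_kr_k$ of the translation by $x'-x_k$ on $B(x',r_k)$. Then $x_{k+1}=f_k(x_k)$ satisfies

$$|x_{k+1}-x'|\le\delta_kr_k\le\sigma r_{k+1}.$$

Hence $x_k\to x'$, which proves density.

On $B(x',r_k/2)$ we have $\|Df_k\|\le1+2\delta_k$, and $\prod(1+2\delta_k)\le2$. So $f_{k-1}\circ\dots\circ f_1$ is defined on $B(x,r_k/8)$ and maps it into $B(x_k,r_k/4)\subset B(x',r_k)$. Every invariant Radon measure $\mu$ therefore satisfies

$$\mu\big(B(x,r_k/8)\big)\le\mu\big(B(x',r_k)\big)\qquad\text{for all }x,x'\in B_*,\ k\ge1. \tag{10}$$

Take for $x'$ a point where $\mu$ has finite upper density with respect to Lebesgue measure. Then (10) bounds the averages of $\mu$ over balls of radius $r_k/8$, uniformly in $x$ and $k$. So $\mu$ has a bounded density $\varphi$ on $B_*$.

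Let $\varphi_0=\varphi-\operatorname{ess\,inf}_{B_*}\varphi\ge0$. Lebesgue measure is invariant, so for large $k$ the argument for (10) also applies to the measure with density $\varphi_0$ on $B_*$. At Lebesgue points it gives $\varphi_0(x)\le8^4\varphi_0(x')$. Since $\operatorname{ess\,inf}\varphi_0=0$, we conclude that $\varphi_0=0$ almost everywhere. ∎

## B Appendix

Here we complete the proof of Theorem 2 for $P=y^2+f(z)$. In this case $p\,dy$ is exact on the nodal curves, so we have to pass through the node.

Let $x_0=(z_0,E_0)\in\Lambda(K)\setminus\Omega$, so that $z_0\ne0$. Write $P_\lambda=y^2+f_\lambda(z)$. Let $y_\lambda(z)$ be the root of $P_\lambda$ that lies near the node of $C_{x_0}$, for $z$ near $z_0$. Put

$$u=y-y_\lambda(z),\qquad e=E+U_\lambda(z,y_\lambda(z)),\qquad c(z)=2y_\lambda(z).$$

The rescaled leaves satisfy

$$p^2=2e+c(z)u^2+\tfrac23u^3,\qquad \frac{dz}{du}=\frac{\varepsilon}{p-\varepsilon y_\lambda'},\qquad \frac{de}{du}=-\frac{\varepsilon f_\lambda'(z)\,u}{p-\varepsilon y_\lambda'}. \tag{11}$$

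Let $c_0$ and $d_0$ be the limits of $c(z_0)$ and $f_\lambda'(z_0)$ as $\lambda\to\infty$. Both are non-zero. The curve $C_{x_0}$ is parametrized by $t=p/u$, with $t^2=c_0+2u/3$ and $u\,du/p=3\,dt$. Put $J=-6d_0\sqrt{c_0}$.

Fix a small $\eta>0$. Let $b_\pm$ be the points of $C_{x_0}$ with $u=\eta$ and $t$ close to $\pm\sqrt{c_0}$. We define two moves along leaves. They are valid when $|z-z_0|$, $|e|$ and $\varepsilon$ are small enough in terms of $\eta$.

*Outer move.* Follow a fixed path from $b_-$ to $b_+$ in $C_{x_0}\setminus\{p=0\}$. By (11),

$$\Delta z=O(\varepsilon),\qquad |\Delta e-\varepsilon J|\le\varepsilon|J|/8.$$

The reversed move satisfies the same estimates with $-J$ in place of $J$.

*Inner move.* Assume $|e|\ge\varepsilon|J|/4$. Starting from $u=\eta$, go along the circle $|u|=\eta$ to a point $u_1$ with $cu_1^2/e>0$, where $c$ and $e$ have their initial values. Then go straight to $-u_1$, and return along the circle to $u=\eta$.

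Suppose $e$ and $c(z)$ have changed by less than one tenth of their initial moduli. Then $|p|^2$ is comparable to $|e|+|u|^2$ on this path, so $|p|\gg\varepsilon$. Integrating (11) gives

$$|\Delta e|\le C\eta\varepsilon,\qquad |\Delta z|\le C\varepsilon\log(1/|e|),$$

with $C$ independent of $\eta$. We take $\eta$ so small that $C\eta\le|J|/80$. Then the supposition persists, by continuity, and the estimates hold on the whole path.

On the segment, $\arg p^2$ stays within $\pi/4$ of the initial value of $\arg e$, while $u$ changes sign. So $p/u$ passes from near $\pm\sqrt{c_0}$ to near $\mp\sqrt{c_0}$. The move thus leads from a point near $b_\pm$ to a point near $b_\mp$.

*Iteration.* Along some sequence $\lambda\to\infty$, the set $S_\lambda^{-1}K$ contains points $q_-$ near $b_-$ with $u=\eta$ and $(z,e)\to(z_0,0)$. The outer move takes $q_-$ to a point $q_+$. Its estimate shows that either $\operatorname{Re}(e/J)\ge\varepsilon/4$ at $q_+$, or $\operatorname{Re}(e/J)\le-\varepsilon/4$ at $q_-$. The two cases are symmetric, and we treat the first.

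Starting from $q_+$, alternate inner and outer moves. Each pair adds to $e/J$ a number within $\varepsilon/4$ of $\varepsilon$. After $j$ pairs we have $\operatorname{Re}(e/J)\ge(j+1)\varepsilon/4$, so the next inner move is allowed.

Fix a small $\rho>0$ and perform $\lfloor\rho/\varepsilon\rfloor$ pairs. For large $\lambda$, summing the estimates gives, throughout the process,

$$|e|\le3\rho|J|,\qquad |z-z_0|\le C'\rho\log(1/\rho),$$

with $C'$ independent of $\rho$ and $\lambda$. So for small $\rho$ we never leave the region where the moves are valid. At the end, $|e|\ge\rho|J|/4$.

Letting $\lambda\to\infty$ along a subsequence, we obtain a point of $\Lambda(K)$ near $x_0$ with $e\ne0$. Near $x_0$, the complement of $\Omega$ is the curve $e=0$. Hence $\Lambda(K)\cap\Omega\ne\emptyset$. ∎
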